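# Curvature corrections and topology change in brane-black hole systems: regular solutions and the order of the transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, axisymmetric $D$-dimensional branes of small thickness $\ell$ around an $N$-dimensional Schwarzschild-Tangherlini black hole, $N\ge5$, enclosed in a cavity of arbitrary radius. The thickness expansion has been reported to break down for subcritical branes with $D>3$. We trace this to a misplaced factor of two in the extrinsic curvature. The expansion is regular to all orders in every dimension, and it is asymptotic to exact smooth solutions of the fourth-order brane equation. We then determine the order of the topology changing transition analytically. For $3\le D\le7$ it is first order, even though the near-critical solutions do not spiral at $D=7$. It remains first order at small thickness, both for the curvature corrected action and in the underlying $\phi^4$ theory, and we obtain the shift of the transition point. For $D\ge8$ and $N\le3D$ the thin transition is continuous, and any jump caused by the thickness vanishes with $\ell$. Some bound on $N$ is necessary, since for $D=8,9,10$ a first order jump reappears at large $N$.

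## I. Introduction

Transitions that change the Euclidean topology occur in several higher dimensional systems, notably between caged black holes and black strings [1]. The brane-black hole (BBH) system [2,3] is a simple model of them. A test brane is held fixed far from a black hole, and it either avoids the horizon (subcritical) or crosses it (supercritical). A critical solution with a conical tip separates the two families.

Frolov [3] found that the near-critical solutions are discretely self-similar for $D\le6$ and continuously self-similar for $D\ge7$. Mateos, Myers and Thomson [4] argued from the resulting spiral that the holographic version of the transition is first order for $D\le6$. Gibbons, Maeda and Miyamoto [5] related the change at $D=7$ to the stability of minimal cones. These are near-horizon analyses, and they do not identify the state of least energy when the spiral is absent.

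A finite thickness adds curvature terms to the brane action [6]. Frolov and Gorbonos [7] studied such terms numerically in the Rindler zone. Czinner and Flachi [8] treated them as perturbations in the full geometry. They found no regular subcritical perturbation for $D>3$, and they obtained numerical evidence for a first order transition at $D=3$. Czinner [9,10] later integrated the unexpanded equation numerically, using the curvature scalars of [8], and found an energy loop for $D=5$, $N=6$. Thick walls around black holes have also been constructed numerically in field theory [11]. We know of no proof of the order of the transition at finite thickness in any dimension.

In this paper we remove the obstruction found in [8] and determine the order of the transition without numerical input. The answer depends on whether the critical cone *minimizes* area, which is a stronger property than stability. As a result the order changes between $D=7$ and $D=8$, one dimension above the change of self-similarity.

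In Sec. II we classify the thin solutions. Sections III and IV give the curvatures and the brane equation, and Sec. V locates the origin of the singularity in [8]. In Sec. VI we construct the thick solutions. Section VII treats the transition for thin branes, for curvature corrected branes and for $\phi^4$ walls. The main estimate for $D\ge8$ is in the Appendix.

## II. The thin brane model

We set the horizon radius to one and write
$$n=D-2\ge1,\qquad m=N-3\ge n,\qquad f=1-r^{-m}.$$
Throughout, $N\ge5$. The brane is a hypersurface in a totally geodesic slice of the bulk, whose Euclidean metric is
$$ds^2=f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\Omega_n^2).$$
This metric is smooth at the horizon for the usual period of $t$. Define $x$ by $dx=dr/(r\sqrt f)$, so that $\sqrt f=\tanh(mx/2)$. A brane is described by its profile $\mathcal C$ in the $(x,\theta)$ plane. Up to a constant factor, its Dirac-Nambu-Goto energy is
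$$E[\mathcal C]=\int_{\mathcal C}W\sqrt{dx^2+d\theta^2},\qquad W=w(x)\sin^n\theta,\qquad w=r^{n+1}\sqrt f. \tag{1}$$
With $y=\theta_x=\tan\psi$, the brane equation is
$$\psi_x=n\cot\theta-hy,\qquad h=\frac{w_x}{w}=\frac{m(1-f)}{2\sqrt f}+(n+1)\sqrt f. \tag{2}$$
The function $h$ increases with $m$ at fixed $f$. Hence $h\ge h_0=\sqrt{n(n+2)}$ for $n\ge2$. For $n=1$ we have $m\ge2$, and $h>h_0=2$. Let $z_0\ge1$ be the smaller root of $z^2-h_0z+n=0$.

We label a profile by its *tip*, the point where it meets the set $W=0$:

- $s\in(0,\pi/2]$ denotes the tip $(0,s)$ on the horizon (supercritical);
- $s<0$ denotes the tip $(-s,0)$ on the axis (subcritical);
- $s=0$ denotes the corner $(0,0)$ (critical).

We call a profile monotone if $x$ and $\theta$ are nondecreasing from the tip outwards.

A monotone solution with $s\ne0$ meets the horizon or the axis orthogonally. To see this, note that the derivatives of $W\sin\psi$ and $W\cos\psi$ along the curve are $\partial_\theta W$ and $\partial_xW$, and integrate from the tip. It is therefore the usual regular solution [3], which is unique, smooth and analytic in $s$:
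$$\theta=s+\tfrac n4x^2\cot s+O(x^4),\qquad\text{or}\qquad x=-s+\frac{h(-s)}{2(n+1)}\theta^2+O(\theta^4). \tag{3}$$

We use the variables
$$Y=y^2,\quad z=y\tan\theta,\quad v=hz,\quad \alpha=n-v,\quad g=Y+(1+Y)\alpha,\quad \beta=-\frac{h_x}{h^2},$$
which extend the Rindler phase plane of [3] to the full geometry. A prime will always denote $z\,d/dx$. Equation (2) gives
$$z_x=g+z^2,\qquad Y'=2Y(1+Y)\alpha,\qquad v'=v(g+z^2-\beta v). \tag{4}$$

**Lemma 1.** *For each $s\le\pi/2$ there is exactly one monotone solution with tip $s$. It extends to all larger $x$ as a graph $\theta(x;s)$, which together with $\theta_x$ is continuous in $s$. For $s<\pi/2$ it satisfies $\theta<\pi/2$ and $0<z\le z_0$.*

*Proof.* Consider a monotone solution with $s=0$. It defines a stationary hypersurface of finite area, since $W$ vanishes at the tip. By the monotonicity formula [12], its rescalings about the tip subconverge to a nonzero stationary cone. The profile of this cone is monotone and dilation invariant, so it is a ray. It is not an axis, because the axes lift to sets of dimension less than $D$. The only other ray that is a geodesic for the limiting weight $x\theta^n$ is $\theta=\sqrt n\,x$. Geodesics converge together with their tangents, so $(x,Y,v)\to(0,n,n)$.

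This point is a fixed point of the smooth system formed by $x'=v/h$ and the last two equations in (4). Its eigenvalues are $n$ and $-n\gamma_\pm$, where $\gamma_\pm^2-D\gamma_\pm+2(D-1)=0$. Since $\operatorname{Re}\gamma_\pm>0$, the unstable manifold is one-dimensional. The critical solution therefore exists and is unique.

Now let $s<\pi/2$. At the tip, $z$ equals $0$ or $(n+1)/h$, and both values are below $z_0$. At $z=z_0$ we have $\alpha\le-z_0^2$, so $z_x\le Y(1-z_0^2)\le0$. Thus $z\le z_0$. Since $z=-(\ln\cos\theta)_x$, the solution never reaches $\theta=\pi/2$, and $y$ stays finite. Equation (2) also keeps $y$ positive.

It remains to check continuity at $s=0$. Integrate the identity $(w\sin\psi)_x=nw\cos\psi\cot\theta$ over $[x/2,x]$, and use the Cauchy-Schwarz inequality with $\int\sec\psi\,dx\le(x+\pi)/2$. For $|s|<x/2$ this gives
$$w(x)\ge n\,w(x/2)\,\frac{x^2}{2(x+\pi)}\cot\theta(x;s).$$
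This bound and $z\le z_0$ show that, as $s\to0$, the solutions subconverge in $C^1$ on $x>0$ to a monotone solution with tip $(0,0)$. That limit is the critical solution. ∎

As in [8], the brane is held at a finite radius $r_\infty>1$, corresponding to $x=X$. We place no further restriction on $r_\infty$. For $-X<s\le\pi/2$, let $\Theta(s)=\theta(X;s)$ be the boundary angle and $E(s)$ the energy inside the cavity. The control parameter of [8] is $Z_\infty=r_\infty\cos\Theta$.

Both $\Theta(s)$ and $E(s)$ are continuous, and $\Theta\to0$ as $s\to-X$. The value $\Theta=\pi/2$ is taken only by the equatorial brane. For $s\ne0$, the first variation of (1) gives
$$dE=\Pi\,d\Theta,\qquad \Pi=W\sin\psi\big|_{x=X}, \tag{5}$$
so $\Pi$ is the force needed to hold the brane.

## III. Curvature corrections

Let $\sigma$ be proper length along the profile, measured from the tip, and put $V=\sqrt f\,(r\sin\theta)^n$. The energy derived from the Carter-Gregory action [6], in the form used in [8], is
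$$E_\varepsilon=\int(1+\varepsilon\delta)V\,d\sigma,\qquad \delta=aK^2+bQ,\qquad\varepsilon=\ell^2, \tag{6}$$
where $Q=K_{ij}K^{ij}$ and
$$a=\frac{\pi^2-14}{24},\qquad b=\frac{6-\pi^2}{24},\qquad a+b=-\frac13.$$
For $N>D+1$ the Gauss equation adds a bulk curvature term to $\delta$. This term is a smooth function of the position and the unit normal. Any such function may be included in $\delta$ without affecting our proofs. Explicit formulas are given for (6).

Take the normal $\nu=\sin\psi\,e_r-\cos\psi\,e_\theta$. The principal curvatures along time, along the profile and along the $n$-sphere are
$$\kappa_t=\frac{\dot f\sin\psi}{2\sqrt f},\qquad \kappa_p=\psi_\sigma+\frac{\sqrt f\sin\psi}{r},\qquad \kappa_\Omega=\frac{\sqrt f\sin\psi-\cot\theta\cos\psi}{r}, \tag{7}$$
where a dot denotes $d/dr$. Thus $Q=\kappa_t^2+\kappa_p^2+n\kappa_\Omega^2$, and
$$K=\kappa_t+\kappa_p+n\kappa_\Omega=\frac{\cos\psi}{r}\,(\psi_x+hy-n\cot\theta). \tag{8}$$
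In particular, $K=0$ is the thin equation (2).

In the notation of [8], with $F=\sec\psi$, Eq. (7) reads
$$\kappa_p=\frac1F\left[\frac{B}{2F^2}+f\dot\theta\right],\qquad B=(r\dot f+2f)\dot\theta+2rf\ddot\theta. \tag{9}$$
Reference [8] has $4rf\ddot\theta$ as the last term. A plane in flat space decides between the two expressions. For $r\cos\theta=\text{const}$ and $f=1$, Eq. (9) gives $K=0$, whereas the expression in [8] gives $K=-\cos\theta\,(1+\sin^2\theta)/r$.

## IV. The brane equation

Under a normal displacement $\eta\nu$, the area element changes by the factor $1+K\eta$. The tensor $K^i{}_j$ changes by
$$-\nabla^i\nabla_j\eta-(K^i{}_kK^k{}_j+R^i{}_{\nu j\nu})\,\eta.$$
We integrate by parts and use the Codazzi identity $\nabla^jK_{ij}=\nabla_iK+R_{i\nu}$, where the curvature tensors are those of the slice. The Euler-Lagrange equation of (6) becomes
$$K+\varepsilon\left(\tfrac23\Delta K+P\right)=0,\qquad \Delta=\partial_\sigma^2+\frac{V_\sigma}{V}\partial_\sigma, \tag{10}$$
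with
$$P=K\delta-2aK(Q+R_{\nu\nu})-2b\left(\operatorname{tr}K^3+K^{ij}R_{i\nu j\nu}+\nabla^iR_{i\nu}\right).$$
The coefficient $2/3$ is $-2(a+b)$. The divergence $\nabla^iR_{i\nu}$ is taken along the brane and is at most linear in $K_{ij}$. Hence *$P$ is a polynomial in $K_{ij}$, with coefficients that are smooth functions of position and normal.*

To first order, put $\theta\to\theta+\varepsilon\varphi$. Equations (8) and (10) give
$$\left(\frac{\varphi_x}{1+y^2}\right)_x+h\varphi_x+\frac{n\varphi}{\sin^2\theta}=\frac{rK_1}{\cos\psi}, \tag{11}$$
where $K_1=-P$ is evaluated on the thin solution. The sectional curvatures of the slice are $-\ddot f/2$, $-\dot f/2r$ and $(1-f)/r^2$, and they yield
$$K_1=2b(\kappa_t^3+\kappa_p^3+n\kappa_\Omega^3)+b(m+2)\left[\frac{m\kappa_t\sin^2\psi+n\kappa_\Omega\cos^2\psi}{r^{m+2}}+\frac{m-n}{V}\left(\frac{V\sin\psi\cos\psi}{r^{m+2}}\right)_\sigma\right]. \tag{12}$$
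This replaces the source term listed in the Appendix of [8]. It is finite on the axis and on the horizon for every $n$. As a check, on the Rindler cone $\theta=\sqrt n\,x$ it gives $\varphi=b(n^2-1)/(\sqrt n\,x)$, in agreement with Eq. (49) of [7].

## V. Regularity conditions

A subcritical brane is smooth at the axis. The square root in $\theta(r)$ appears only because $r$ has a minimum there. We now show that the pole found in [8] comes from the factor in (9).

Near the tip $r=r_1$, let $R=r_1\theta$, and let $u(R)$ be the proper radial displacement. To leading order the measure is $R^ndR$, the curvature $\kappa_t$ is constant, and
$$\kappa_p=c_0-u_{RR},\qquad\kappa_\Omega=c_0-\frac{u_R}{R},\qquad c_0=\frac{\sqrt f}{r}.$$
On the thin solution, $u_{RR}$ and $u_R/R$ both tend to $\kappa=c_0+\kappa_t/(n+1)$. The most singular term in the variation of $\int\delta\,R^ndR$, per unit measure, is
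$$\frac{n-1}{R^2}\left[n\frac{\partial\delta}{\partial u_{RR}}-R\frac{\partial\delta}{\partial u_R}\right]. \tag{13}$$
The bracket vanishes at the tip because $\kappa_p=\kappa_\Omega$ there.

The expression for $B$ in [8] amounts to $\kappa_p=c_0-2u_{RR}$. With this replacement the bracket becomes $2n[(a+3b)\kappa-bc_0]$, and (13) equals
$$\frac{n(n-1)}{(n+1)r\sqrt f\,R^2}\left[2(a+2b)(n+1)f+(a+3b)r\dot f\right].$$
Both the factor $n(n-1)$ and the bracket are those of the coefficient $c_5$ that obstructs regularity in [8]. The obstruction is therefore absent from the action (6).

To go beyond first order, we reconstruct a brane from its mean curvature. Fix a length $\sigma_*$ that takes the thin profile beyond $x=X$. Let $C^p_e$ be the space of even $C^p$ functions on $[-\sigma_*,\sigma_*]$.

**Lemma 2.** *Let $s\ne0$ and $p\ge0$. For small $k\in C_e^p$ there is a profile with tip $s$, orthogonal there to the axis or the horizon, on which $K=k(\sigma)$. Its coordinates, angle and principal curvatures depend smoothly on $(k,s)$ in $C^p$. So does $V_\sigma/V-j/\sigma$, where $j=n$ for a tip on the axis and $j=1$ for a tip on the horizon.*

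*Proof.* For a tip on the axis, let $\chi=\pi/2-\psi$ and take $\omega=\chi_\sigma\in C^p_e$ as the unknown. Define $(A\omega)(\sigma)=\int_0^1\omega(t\sigma)\,dt$, so that $\chi=\sigma A\omega$. The equations $r_\sigma=\sqrt f\sin\chi$ and $\theta_\sigma=\cos\chi/r$ determine the profile. Moreover, $\theta/\sigma=A(\cos\chi/r)$ is positive and belongs to $C^{p+1}$. Hence
$$K=-\omega-\frac nr\cot\theta\sin\chi+\frac hr\cos\chi$$
is a smooth function of $(\omega,s)$ with values in $C_e^p$.

At the thin solution, its derivative in $\omega$ is $-(1+nA)$ plus a Volterra operator with bounded kernel, which gains one derivative. The operator
$$(1+nA)^{-1}k=k-n\int_0^1t^n\,k(t\sigma)\,dt$$
is bounded on every $C_e^p$, and its value at $\sigma$ involves $k$ only on $[0,\sigma]$. The Volterra series therefore inverts the derivative on $C_e^0$, and the Fredholm alternative then inverts it on $C^p_e$. The implicit function theorem gives the result.

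For a tip on the horizon, use $\psi$, $x$ and $1+A$ in place of $\chi$, $\theta$ and $1+nA$. ∎

## VI. The perturbed solution

Let $\Delta_k$ and $P[k]$ denote $\Delta$ and $P$ on the profile of Lemma 2. Starting from $k_0=0$, define
$$k_{i+1}=-\varepsilon\left(\tfrac23\Delta_{k_i}k_i+P[k_i]\right). \tag{14}$$
The expression in parentheses is a smooth map from a neighborhood of zero in $C_e^{p+2}$ to $C_e^p$. By induction, $k_i$ is smooth in $(\varepsilon,s)$, and $k_{i+1}-k_i=O(\varepsilon^{i+1})$ in every $C^p_e$. The Taylor coefficients of the iterates therefore stabilize. They define a perturbation series in which every term is smooth at the tip.

The series approximates exact solutions. Fix $J\ge2$ and write $k=k_J+e$. Equation (10) becomes
$$e+\tfrac23\varepsilon\Delta_{k_J}e=H[e], \tag{15}$$
$$H[e]=k_{J+1}-k_J-\varepsilon\big(P[k]-P[k_J]\big)-\tfrac23\varepsilon(\Delta_k-\Delta_{k_J})k.$$

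First regard $H$ as a given continuous function, and solve the linear equation with $e(0)=e_\sigma(0)=0$. Put $M^2=e^2+\frac23\varepsilon e_\sigma^2$. Since $V_\sigma/V\ge-C$,
$$(M^2)_\sigma=2e_\sigma H-\tfrac43\varepsilon\frac{V_\sigma}{V}e_\sigma^2\le C\varepsilon^{-1/2}|H|M+CM^2.$$
Gronwall's inequality then gives
$$\|e\|\equiv\sup M\le C\varepsilon^{-1/2}\sup|H|. \tag{16}$$

By Lemma 2, $\Delta_k-\Delta_{\tilde k}$ is a first-order operator whose coefficient is bounded by $C\sup|k-\tilde k|$. On the ball $\|e\|\le\varepsilon^{1/2}$, the derivative $e_\sigma$ is bounded, and so
$$\sup|H[e]-H[\tilde e]|\le C\varepsilon\|e-\tilde e\|,\qquad \sup|H[0]|=O(\varepsilon^{J+1}).$$
Together with (16), this makes (15) a contraction with constant $O(\varepsilon^{1/2})$. Its fixed point satisfies $\|e\|=O(\varepsilon^{J+1/2})$ and is continuous in $s$.

The resulting hypersurface is $C^2$, and $\Delta K$ is continuous on it. Elliptic regularity, applied alternately to (10) and to the prescribed mean curvature equation, shows that it is $C^\infty$. We have proved the following.

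**Theorem 1.** *Let $D\ge3$ and $J\ge2$, and let $s$ range over a compact set not containing $0$. The thickness expansion is regular to all orders, for subcritical and supercritical branes alike. For small $\varepsilon$ there is a continuous family of exact smooth solutions of (10) with tips $s$. Their coordinates, angles and principal curvatures agree with the expansion through order $\varepsilon^J$, with error $O(\varepsilon^{J+1/2})$.*

Equation (10) also admits oscillations of wavelength $O(\ell)$, which lie outside the validity of the effective action. Theorem 1 selects solutions in which these are suppressed to order $J$. From now on, "curvature corrected solutions" refers to this family.

## VII. Energy properties and phase transition

### A. Thin ground states

For $0<\Theta\le\pi/2$, let $E_*(\Theta)$ be the infimum of (1) over all locally Lipschitz curves in $[0,X]\times[0,\pi]$ that run from $(X,\Theta)$ towards the set $W=0$. A *ground state* is a curve attaining this infimum. The function $E_*$ is Lipschitz, because one may add a short arc along $x=X$.

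Given any such curve, first replace $\theta$ by $\min(\theta,\pi-\theta)$. Then replace $x$ and $\theta$ by their running minima, starting from the boundary. The first step preserves the energy. The second lowers it strictly unless the curve is already monotone. Monotone curves have bounded Euclidean length, so compactness and lower semicontinuity give a ground state.

A ground state cannot run along $x=X$, since $\partial_xW>0$ and an inward displacement would lower its energy. Hence every ground state is one of the solutions of Lemma 1. Let $\mathcal G$ be the set of their tips. It is closed in $(-X,\pi/2]$, contains $\pi/2$, and accumulates at $-X$.

Two distinct ground states cannot meet in the interior. Otherwise, exchanging their inner parts would produce a ground state with a corner. This classical argument shows that $\Theta(s)$ is nondecreasing on $\mathcal G$, and by construction it maps $\mathcal G$ onto $(0,\pi/2]$.

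Suppose that $(s_-,s_+)$ is a gap in $\mathcal G$. Then $\Theta(s_-)=\Theta(s_+)\equiv\Theta_c$. The lower profile arrives at the boundary with a strictly larger slope, so $\Pi_->\Pi_+$. Displacing the endpoint of either profile gives
$$E_*(\Theta_c+t)\le E_*(\Theta_c)+\Pi_\pm t+O(t^2). \tag{17}$$
Thus $E_*$ has a kink, and the force drops by at least $\Pi_--\Pi_+$. *Every gap in $\mathcal G$ is a first order transition.*

### B. The order of the thin transition

**Branes with $3\le D\le7$.** The tangent cone of the critical brane is the minimal cone over $S^1\times S^n$ in $\mathbb R^{n+3}$. This cone does not minimize area for $n\le5$. For $n\le4$ it is unstable [13]. For $n=5$ it is stable but not minimizing, by a theorem of Simões [14]. The competitor may be taken invariant under the symmetry group [15]. In other words, for $n\le5$ some curve from $(1,\sqrt n)$ to a coordinate axis is shorter, for the weight $x\theta^n$, than the segment to the origin.

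Scale this curve by a small factor $\rho$ and substitute it for the part $x<\rho$ of the critical profile. Near the corner, $W$ is asymptotic to a constant times $x\theta^n$, and the critical profile is $\theta=\sqrt n\,x+o(x)$. The substitution therefore saves a positive multiple of $\rho^{n+2}$, while the errors and the joining segment cost $o(\rho^{n+2})$. Hence $0\notin\mathcal G$, and there is a gap with $s_-<0<s_+$.

**Branes with $D\ge8$ and $N\le3D$.** The Appendix proves that $\partial_s\theta(x;s)>0$ for $s\ne0$, $s<\pi/2$. With Lemma 1, this makes $\Theta(s)$ a homeomorphism onto $(0,\pi/2]$. Every solution is then the unique ground state for its boundary angle. Since $\Pi$ is continuous, Eq. (5) shows that $E_*$ is $C^1$.

**Large $N$.** For subcritical branes, Eq. (2) can be written
$$\frac{x_{\theta\theta}}{1+x_\theta^2}+n\cot\theta\,x_\theta=\frac{m}{\sinh mx}+(n+1)\tanh\frac{mx}{2}.$$
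Put $mx=\frac12\ln m+\xi$ and $\theta=m^{-3/4}\rho/\sqrt2$. As $m\to\infty$, the regular solutions converge on bounded intervals of $\rho$ to those of
$$\xi_{\rho\rho}+\frac n\rho\,\xi_\rho=e^{-\xi}.$$
This is the radial Gelfand equation in dimension $n+1$. For $3\le n+1\le9$, the function $\xi-2\ln\rho$ oscillates about its limit as $\rho\to\infty$ [16]. Its translates in $\ln\rho$ give the other regular solutions, so two distinct regular solutions cross transversally.

The crossing persists for large $m$. It lies at $x=O(m^{-1}\ln m)$, which is inside the cavity. The two profiles cannot both be ground states, so $\mathcal G$ has a gap.

We collect these conclusions.

**Theorem 2.** *Fix any $r_\infty>1$.*

(a) *For $3\le D\le7$ and every $N\ge5$ there is a $\Theta_c\in(0,\pi/2)$ such that all ground states are subcritical for $\Theta<\Theta_c$ and supercritical for $\Theta>\Theta_c$. The two types coexist at $\Theta_c$, where the force jumps.*

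(b) *For $D\ge8$ and $N\le3D$ the ground state is unique for every $\Theta$, and the force is continuous. The topology changes continuously through the critical solution.*

(c) *For $D=8,9,10$ and all sufficiently large $N$, the energy $E_*$ has a kink.*

The case $D=7$ is invisible to the Jacobi equation of the cone, on which the criterion in [5] rests. The cone is stable there, but a finite deformation lowers its energy.

### C. The curvature corrected transition

Let $3\le D\le7$, and let $s_\pm$ be the ends of the gap containing $0$. We first show that $\Theta(s)$ is strictly monotone near each of them. This avoids assuming that the ground states are nondegenerate.

The Jacobi field $\partial_s\theta(x;s_\pm)$ has isolated zeros, so we may choose $\bar x<X$ close to $X$ where it is nonzero. Follow the solution with tip $s$ up to $\bar x$, and join it to $(X,\Theta_c)$ by the unique short solution. Let $G(s)$ be the energy of this broken profile.

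The derivative $dG/ds$ is $\partial_s\theta(\bar x;s)$ times the difference between the values of $W\sin\psi$ on the two sides of the joint. This difference has the sign of $\Theta(s)-\Theta_c$. The function $\Theta(s)$ is analytic and nonconstant, and $G$ has a minimum at $s_\pm$. Hence $\Theta-\Theta_c$ has a zero of odd order there, which proves the claim.

Near $s_\pm$ we may therefore write $E(s)=e_\pm(\Theta(s))$. By (5), the functions $e_\pm$ are $C^1$, with slopes $\Pi_\pm$ at $\Theta_c$. Theorem 1 and the first variation formula give the boundary angle and energy of the thick solutions:
$$\Theta_\varepsilon(s)=\Theta(s)+\varepsilon\Theta_1(s)+O(\varepsilon^2),$$
$$E_\varepsilon(s)=E(s)+\varepsilon\big[\Pi(s)\Theta_1(s)+I(s)\big]+O(\varepsilon^2),\qquad I=\int\delta\,V\,d\sigma. \tag{18}$$
Here $I$ is evaluated on the thin solution, where $\delta=bQ$.

Use $t_\pm=\Theta(s)-\Theta_c$ as coordinates on the two branches. At $\varepsilon=0$, the conditions of equal boundary angle and equal energy are
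$$t_+-t_-=0,\qquad e_+(\Theta_c+t_+)-e_-(\Theta_c+t_-)=0.$$
Their Jacobian at the origin is $\Pi_+-\Pi_-\ne0$. The thickness adds continuous terms of order $\varepsilon$, so Brouwer's theorem gives a solution with $t_\pm=O(\varepsilon)$. Substituting it into (18) determines the common boundary angle.

**Theorem 3.** *For $3\le D\le7$ and all sufficiently small $\ell$, there are two smooth curvature corrected solutions, one subcritical and one supercritical, with the same boundary angle and the same energy. As $\ell\to0$ they tend to the thin ground states $s_\mp$, respectively, whose forces differ. Their common boundary angle is*
$$\Theta_c(\ell)=\Theta_c+\ell^2\,\frac{I(s_+)-I(s_-)}{\Pi_--\Pi_+}+o(\ell^2). \tag{19}$$

The curvatures of both solutions stay bounded as $\ell\to0$, so the effective action is valid at the transition. The ground state jumps over the region $|s|\lesssim\ell$ studied in [7].

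For $D\ge8$ and $N\le3D$, the inequality $d\Theta/ds>0$ has the opposite consequence. On any compact range of tips avoiding $0$, no subcritical and supercritical solutions share a boundary angle once $\ell$ is small.

### D. The transition in field theory

The action (6) is a truncation, and its negative coefficient $a+b$ makes it unsuitable for global minimization. We therefore also consider the $\phi^4$ theory from which it is derived. The normalized static energy is
$$\mathcal F_\ell[\phi]=\frac38\int\left[\ell(\phi_x^2+\phi_\theta^2)+\frac{r^2}{\ell}(1-\phi^2)^2\right]V\,dx\,d\theta,\qquad \phi(X,\theta)=\tanh\frac{r_\infty(\theta-\Theta)}{\ell}. \tag{20}$$
No condition is imposed on the horizon or the axis. For $N=D+1$ this is the energy of a bulk scalar field. For larger $N$ it describes a scalar confined to the slice.

Minimizers exist, satisfy $|\phi|\le1$, and are smooth in the interior of the slice. Let $F_\ell(\Theta)$ be the minimum energy. Let $\phi^{(s)}$ be the sharp wall that equals $-1$ below the thin profile $s$ and $+1$ above it. The map $s\mapsto\phi^{(s)}$ is continuous and injective in $L^1$.

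We need the following version of the standard sharp interface limit [17].

**Lemma 3.** *Let $\ell_i\to0$ and $\Theta_i\to\Theta\in(0,\pi/2)$. Any sequence of minimizers $\phi_i$ has a subsequence converging in $L^1$ to $\phi^{(s)}$, for some $s\in\mathcal G$ with $\Theta(s)=\Theta$.*

*Proof.* Approximate a thin ground state by a smooth hypersurface that coincides with $\theta=\Theta$ near the boundary. Placing the kink profile across it, and shifting it slightly to end at $\Theta_i$, gives $\limsup F_{\ell_i}(\Theta_i)\le E_*(\Theta)$. Conversely, completing the square in (20) and using the coarea formula gives
$$\mathcal F_{\ell_i}[\phi_i]\ge\frac34\int_{-1}^1(1-c^2)\,E[\{\phi_i=c\}]\,dc.$$

For almost every $c$ and large $i$, the level set is regular and has exactly one point on $x=X$, at the angle $\Theta_i+O(\ell_i)$. The arc starting there cannot return to the boundary, so it runs towards $W=0$. Its energy is therefore at least $E_*(\Theta)-o(1)$. By Fatou's lemma there are a value $c$ and a subsequence for which the energy of the entire level set tends to $E_*(\Theta)$.

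The arcs then form a minimizing sequence. Parametrized by energy, they subconverge locally in $\{W>0\}$ to a ground state. This limit accounts for all the energy, so the level sets have vanishing length in compact sets away from it. By the relative isoperimetric inequality, $\operatorname{sign}(\phi_i-c)$ tends to a constant on each side, and the boundary values fix these constants. Finally, the potential term forces $|\phi_i|\to1$ in $L^1$. ∎

Now let $3\le D\le7$, and take a small closed interval $\mathcal I$ centered at $\Theta_c$. The thin ground states with $\Theta\in\mathcal I$ form two compact sets in $L^1$, one subcritical and one supercritical. Choose small disjoint closed neighborhoods $\mathcal U_-$ and $\mathcal U_+$ of these sets.

By Lemma 3, for small $\ell$ every minimizer with $\Theta\in\mathcal I$ lies in one of the two neighborhoods. It lies in $\mathcal U_-$ at the left endpoint and in $\mathcal U_+$ at the right endpoint. At fixed $\ell$, the set of angles admitting a minimizer in $\mathcal U_\pm$ is closed, by compactness. These two closed sets cover $\mathcal I$, so they intersect. At a common angle there are two distinct minimizers $\phi_\pm\in\mathcal U_\pm$.

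The pointwise minimum and maximum of $\phi_\pm$ are also minimizers, because their energies have the same sum. By the strong maximum principle, $\phi_+$ and $\phi_-$ are strictly ordered in the interior. By Hopf's lemma, $\partial_x(\phi_+-\phi_-)$ has a strict sign on $x=X$.

Now vary $\Theta$, extending the change in the boundary data inwards with a fixed cutoff. Each minimizer gives an upper bound of the form (17) for $F_\ell$. The slopes of the two bounds differ by
$$\frac{3\ell}{4}\int_0^\pi V\,\partial_x(\phi_+-\phi_-)\,\partial_\Theta\phi(X,\theta)\,d\theta\ne0,$$
since $\partial_\Theta\phi(X,\theta)<0$. Thus $F_\ell$ has a kink. Shrinking $\mathcal I$ and $\mathcal U_\pm$ slowly with $\ell$ gives part (a) below. Part (b) follows from Lemma 3 and Theorem 2(b).

**Theorem 4.** (a) *For $3\le D\le7$ and every sufficiently small $\ell>0$, the $\phi^4$ wall has a first order transition at an angle that tends to $\Theta_c$ as $\ell\to0$. There $F_\ell$ has a kink and two global minimizers coexist. Their $L^1$ distances from the subcritical and the supercritical thin ground states, respectively, tend to zero.*

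(b) *For $D\ge8$ and $N\le3D$, all minimizers converge to the unique thin ground state, uniformly for $\Theta$ in compact subsets of $(0,\pi/2)$. In particular, the $L^1$ size of any jump tends to zero with $\ell$.*

## VIII. Conclusions

Thickness perturbations of the BBH system are regular in every dimension and to every order. The asymmetry between the two families reported in [8] disappears when the extrinsic curvature is corrected as in (9). The numerical solutions of [8–10] were computed from the uncorrected scalars and should be revisited.

The question left open in [8] was whether a small thickness changes the order of the transition. For $3\le D\le7$ it does not. The transition is first order for every $N\ge5$ and every cavity radius, and this holds at finite thickness in the field theory itself. For $D\ge8$ and $N\le3D$, a range that includes all bulk domain walls in those dimensions, the thin transition is continuous.

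Three questions remain open.

- For $D\ge8$ we have not decided whether a finite thickness produces a smooth crossover or a jump that vanishes with $\ell$. This appears to require uniqueness results for thick walls near minimal cones, of the kind proved for the Simons cone in [18].
- For $D\ge8$ and $N>3D$ we have only Theorem 2(c), which does not say whether the jump changes the topology.
- The case $N=4$ is not covered, because the bound on $z$ in Lemma 1 is not available there.

## Appendix: Monotonicity of the thin family

We assume $n\ge6$ and $m\le3(n+1)$, which is equivalent to $D\ge8$ and $N\le3D$. We prove that $\partial_s\theta>0$ for $s\ne0$, $s<\pi/2$. Barrier methods and foliations of this kind are known for minimal cones in flat space [15,19,20]. Here the estimate must hold throughout the black hole exterior, where there is no scaling symmetry.

The bound on $m$ enters only through the inequality $\beta\le1$. This is equivalent to $w_{xx}\ge0$, and
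$$\frac{d\,w_x}{dr}=r^n\left[(n+1)^2-\left(\frac m2-n-1\right)(m-n-1)\,r^{-m}\right]$$
is nonnegative for all $r\ge1$ precisely when $m\le3(n+1)$. Equation (4) then gives
$$\alpha'<-v(g-v). \tag{A1}$$
From $h_0=z_0+n/z_0$ and $z_0^2<n$ we obtain $z_0^2=n^2/(n^2-z_0^2)<n/(n-1)$. Since also $z=v/h$,
$$(n-1)z^2<n,\qquad z^2\le\frac{(n-\alpha)^2}{n(n+2)}. \tag{A2}$$

### 1. An invariant region

We claim that every solution under consideration satisfies
$$\alpha<\Lambda(Y)=\begin{cases}\dfrac{3n(n-Y)}{6n+4Y},&Y\le n,\\[2ex]\dfrac{n-Y}{1+Y},&Y\ge n.\end{cases} \tag{A3}$$
For $Y\ge n$ this is the condition $g<n$.

On the boundary of this region with $0<Y<n$,
$$v=\frac{n(3n+7Y)}{6n+4Y},\qquad g-v=\frac{(3n-4)Y(n-Y)}{6n+4Y}.$$
Equations (4) and (A1) then give
$$(\Lambda-\alpha)'>\frac{2nY(n-Y)}{(6n+4Y)^3}\left[14(3n-4)Y^2-9n(n+12)Y+9n^2(3n-14)\right].$$
The discriminant of the bracket is $-9n^2(495n^2-3240n+1840)$, which is negative for $n\ge6$. The bracket is therefore positive.

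On the boundary with $Y\ge n$ we have $g=n$, $\alpha\le0$, $Y(1+\alpha)=v$ and $g-v=\alpha$. Hence
$$g'<(1+Y)\big[2Y\alpha(1+\alpha)-v(g-v)\big]=(1+Y)v\alpha\le0.$$
At the corner $Y=n$, $\alpha=0$, we have $Y'=0$ and $\alpha'<0$. The flow thus points strictly inwards along the entire boundary. It remains to check that the solutions start inside.

*Tip on the horizon.* The functions $Y$, $z^2$, $1-\beta$ and $v-n/2$ are even in $x$ and vanish at $x=0$. Since $z=nx/2+O(x^3)$, the prime acts on them as multiplication by $n$, up to $O(x^4)$. Equation (4) gives
$$4\left(v-\frac n2\right)=\frac{n+2}{2}\,Y+z^2+\frac n2(1-\beta)+O(x^4).$$
Thus $\alpha\le n/2-Y+O(x^4)$, whereas $\Lambda=n/2-\frac56Y+O(x^4)$. As $Y$ is a positive multiple of $x^2$ to leading order, (A3) holds for small $x$.

*Tip on the axis.* By (3), $v\to n+1$ and $Y\sim(n+1)/[2h(x+s)]$. Hence $Y(1+\alpha)\to-(n+1)v_x/(2h)$. We also have $Y(1+\alpha)=g-\alpha$ and $v_x=h(g+z^2-\beta v)$. At the tip these relations give
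$$(n+3)g=(n+1)\big[(n+1)\beta-z^2\big]-2<n(n+3).$$
So $g<n$, and (A3) is proved.

### 2. A positive coefficient

We next show that
$$\Gamma\equiv n(n-3)-2g-(n-1)z^2>0. \tag{A4}$$

If $\alpha\le0$, then $g\le n$. This follows from $g\le Y$ when $Y\le n$, and from (A3) when $Y>n$. By (A2), $\Gamma>n(n-6)\ge0$.

If $\alpha>0$, then (A3) gives
$$\alpha<\frac n2,\qquad Y<\frac{3n(n-2\alpha)}{3n+4\alpha}.$$
For $n\ge7$ it is enough to use $Y<n-2\alpha$, which yields
$$g=\alpha+Y(1+\alpha)<n+(n-1)\alpha-2\alpha^2\le n+\frac{(n-1)^2}{8}.$$
Moreover, $(n-1)z^2\le n(n-1)/(n+2)\le n-7/3$. Therefore
$$\Gamma>\frac{9n^2-66n+25}{12}>0.$$

For $n=6$ we use the full bounds $Y<18(3-\alpha)/(9+2\alpha)$ and $z^2\le(6-\alpha)^2/48$. Since $\alpha<3$,
$$48(9+2\alpha)\,\Gamma>972-2412\alpha+1611\alpha^2-10\alpha^3>972-2412\alpha+1581\alpha^2.$$
The last quadratic is positive because $1206^2<972\cdot1581$. This proves (A4).

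### 3. The variation with respect to the tip

At fixed $x$, define
$$\lambda=\partial_s\ln\tan\theta,\qquad\mu=-\partial_s\ln y.$$
Differentiating $(\ln\tan\theta)_x=z+Y/z$ and $(\ln y)_x=(1+Y)(n/z-h)$ with respect to $s$ gives
$$\lambda'=-Y(\lambda+\mu)+z^2(\lambda-\mu),\qquad \mu'=2Y\alpha\mu+n(1+Y)(\lambda-\mu).$$
In terms of $\Xi=n(1+Y)\lambda-(n+Y)\mu$, this system becomes
$$\mu'=(2\alpha-n+1)Y\mu+\Xi,\qquad \Xi'=\Gamma Y\mu+(2Y\alpha-2Y+z^2-n)\,\Xi. \tag{A5}$$
Both off-diagonal coefficients are positive by (A4). The quadrant $\mu>0$, $\Xi>0$ is therefore preserved as $x$ increases.

Both families start in this quadrant. On the horizon, $\lambda=\mu=1/(\sin s\cos s)>0$. The function $\Xi$ is even and vanishes at $x=0$, so (A5) gives $2n\Xi=\Gamma Y\mu+O(x^4)>0$ for small $x$. Near the axis, $\lambda\sim\mu\sim1/[2(x+s)]$ and $\Xi\sim(n-1)Y\lambda>0$.

Thus $\mu$ and $\Xi$ remain positive along the whole profile. It follows that $\lambda>0$, which is the statement $\partial_s\theta>0$. ∎
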